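\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Resummed aging dynamics of the random sine Gordon model: violation of scaling, autocorrelation exponent and fluctuation dissipation ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relaxation of the Cardy-Ostlund model from a flat state in its glass phase, $\tau=1-T/T_c>0$. First order calculations gave simple aging and an autocorrelation exponent $\lambda_C=1-e^{\gamma_E}\tau$, different from the autoresponse exponent $\lambda_R=2$. They also gave a term $\tau\sqrt{t/t'}$ in the inverse fluctuation dissipation ratio $1/X$, whose fate at large $t/t'$ was left open. We resum this term using the renormalization group and a short time expansion. The random tilt generated by the disorder acts as an initial roughness $\epsilon(t)\simeq\frac12\tau^2\ln t$, so the scaling functions drift with the waiting time. The anomalous term is the response to a uniform periodic potential, which this roughness makes irrelevant. It is cut off by a log-normal factor, and the full correlation has $\lambda_C=2$ to all orders in $\tau$. We obtain $X(t,t')$ for the zero mode in closed form, to leading order in $\tau$ and uniformly at large $t/t'$. Its limit at large $t$ is nonzero but has an essential singularity, $\ln X_\infty\simeq-[1-\epsilon(t')]^2/2\tau^2$. It crosses over to $1/2$ along a universal curve when $\epsilon(t')$ reaches $1$.
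\end{abstract}
\maketitle

\section{Introduction}

The random phase sine Gordon model of Cardy and Ostlund (CO) \cite{co} is one of the few finite dimensional glasses whose aging can be studied in a controlled expansion. Its glass phase is a line of renormalization group (RG) fixed points, perturbative in $\tau=1-T/T_c$. Along this line the field is super-rough, $\overline{\langle(\phi_x-\phi_0)^2\rangle}\simeq A\ln^2|x|$ \cite{toner,carp}, and the dynamical exponent $z$ exceeds $2$. We will use the known values \cite{rlw,gs,ts}
\begin{equation}
A=2\tau^2-2\tau^3+O(\tau^4),\qquad z=2+2B+O(\tau^2),\qquad B\equiv e^{\gamma_E}\tau ,
\label{inputs}
\end{equation}
where $\gamma_E$ is Euler's constant.

Schehr and Le Doussal \cite{sl03} computed the two time response and correlation after a quench from a flat state, to first order in $\tau$. They found functions of $q^z(t-t')$ and $u=t/t'$. From the large $u$ behavior they inferred the autoresponse and autocorrelation exponents, and the fluctuation dissipation ratio (FDR) of the zero mode:
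\begin{equation}
\lambda_R=2,\qquad \lambda_C=1-B,\qquad 1/X\simeq2+B\sqrt u .
\label{old}
\end{equation}
They left open whether $X$ vanishes as $u\to\infty$ or has a limit that is not analytic in $\tau$. In a sequel \cite{sl04} they treated rough initial states, again to first order. They showed that the thermally connected correlation is free of this anomaly, with a limiting FDR $1/(2+2B)$. The connected functions were then tested numerically \cite{sr}. For the full correlation, Eq.~(\ref{old}) is to our knowledge still the best published result.

Our aim is to go beyond fixed order and find the true long time behavior. We obtain three results.

First, simple aging does not hold in the glass phase. The scaling functions have an additional argument $\epsilon(t')$, which grows as $(A/2z)\ln t'$. Those of Ref.~\cite{sl03} correspond to $\epsilon=0$.

Second, for $\epsilon(t')=0$ the factor $\sqrt u$ in (\ref{old}) is the first term in the expansion of
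\begin{equation}
u^{y_0/z}\exp\Big(-\frac{A}{4z^2}\ln^2u\Big),\qquad y_0=1+O(\tau^2).
\end{equation}
It follows that the full correlation has $\lambda_C=2$ to all orders in $\tau$. The inequality $\lambda_C<\lambda_R$ survives above $T_c$, but not below.

Third, we compute the FDR in closed form, Eq.~(\ref{Xfull}). Its limit as $t\to\infty$ is
\begin{equation}
\frac1{X_\infty(t')}=\Big[2+\sqrt{2\pi}\,e^{\gamma_E}\,2^{\epsilon(t')-1}e^{w'^2}\erfc(-w')\Big][1+O(\tau)],
\qquad w'=\frac{y_0-\epsilon(t')}{\sqrt A}.
\label{main}
\end{equation}
This answers the question of Ref.~\cite{sl03}: at fixed waiting time the limit is nonzero, and it is not analytic in $\tau$.

Several ingredients are borrowed. The short time expansion is that of Janssen, Schaub and Schmittmann \cite{jss}, and the statistical tilt symmetry (STS) is from Ref.~\cite{sts}. The one loop kernels for a rough initial state are those of Ref.~\cite{sl04}. It is also known that static exponential correlations decay faster than any power in the glass phase \cite{toner,lrw}. What we add is the operator content of the short time expansion in the presence of disorder, and its coupling to the running tilt.

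The derivation uses the standard rules of perturbative field theory: counterterms and operator expansions are determined by symmetry and power counting. It is not a mathematically rigorous proof. Section~\ref{sec:late} needs one further assumption, stated there, and the three results above do not depend on it.

Section~\ref{sec:model} defines the model and gives some exact relations. Section~\ref{sec:ren} establishes the scaling form. Large time separations are treated in Section~\ref{sec:ste}, the FDR in Section~\ref{sec:fdr}, and very large waiting times in Section~\ref{sec:late}. The appendices contain the calculations.

\section{Model and method}
\label{sec:model}

\subsection{Model, observables}

With $\int_x=\int d^2x$, the Hamiltonian is
\begin{equation}
H=\int_x\Big[\tfrac12(\nabla\phi)^2-\boldsymbol\mu\cdot\nabla\phi-\xi_1\cos\phi-\xi_2\sin\phi\Big].
\end{equation}
The quenched fields are independent centered Gaussian white noises, of variance $\Delta_0$ for each $\xi_i$ and $4\pi\epsilon$ for each component of the tilt $\boldsymbol\mu$. The tilt may be absent in the bare model, but coarse graining generates it \cite{co}. We use a short distance cutoff that respects the STS, for instance a lattice. The dynamics is
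\begin{equation}
\eta\,\partial_t\phi=\nabla^2\phi-\nabla\cdot\boldsymbol\mu+F(x,\phi)+\zeta,\qquad F=-\xi_1\sin\phi+\xi_2\cos\phi ,
\label{langevin}
\end{equation}
with $\phi(x,0)=0$ and thermal white noise $\zeta$ of variance $2\eta T$. The bare friction is $\eta=1$. Brackets and overbars denote thermal and disorder averages.

We study the zero mode. Let $m(t)=\overline{\langle\phi(x,t)\rangle}$, and let $f(t')$ be a small uniform force added to (\ref{langevin}). The response, the full correlation and the FDR \cite{ckp} are, for $t>t'$,
\begin{equation}
R(t,t')=\frac{\delta m(t)}{\delta f(t')},\qquad
C(t,t')=\int_x\overline{\langle\phi(x,t)\phi(0,t')\rangle},\qquad
\frac1X=\frac{\partial_{t'}C}{TR}.
\end{equation}
We write $\tilde C$ and $\tilde X$ for the thermally connected versions. As in Ref.~\cite{sl03}, the exponents are defined by $C\sim t^{(2-\lambda_C)/z}$ and $R\sim t^{(2-\lambda_R)/z}$ as $t\to\infty$ at fixed $t'$.

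\subsection{Exact relations}
\label{sec:exact}

Define $\psi_0$ by $\nabla^2\psi_0=-\nabla\cdot\boldsymbol\mu$. It is Gaussian, with spectrum $4\pi\epsilon/q^2$. The field $\phi+\psi_0$ obeys (\ref{langevin}) without tilt, in the random force $F(x,\,\cdot-\psi_0(x))$. For every $\psi_0$ this force has the same law as $F$. Hence a flat start with tilt $\epsilon$ is equivalent to a start from the rough profile $\psi_0$ without tilt, $\phi$ being then the displacement. These are the initial states of Ref.~\cite{sl04}, with initial temperature $4\pi\epsilon$.

For the same reason, shifting the initial state by a constant shifts $m(t)$ by that constant:
\begin{equation}
R(t,0^+)=1.
\label{ward}
\end{equation}

Next, integrate (\ref{langevin}) over space at $t'=0^+$. The gradient terms drop out and $F(x,0)=\xi_2(x)$. Gaussian integration by parts in $\zeta$ and $\xi_2$ gives
\begin{equation}
\frac1{X(t,0^+)}=2+\frac{\Delta_0}{T}\,\frac{\partial m(t)}{\partial h}\Big|_{h=0},
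\label{exact}
\end{equation}
where $h$ is a nonzero mean given to $\xi_2$. At zero waiting time, the anomaly of the FDR is therefore exactly the response to a uniform periodic potential $-h\sin\phi$. Section~\ref{sec:ste} extends this to all $t'\ll t$.

Finally, $C(t,t')^2\le C(t,t)\,C(t',t')$. If $C(t,t)\sim t^{2/z}$ up to logarithms, then
\begin{equation}
\lambda_C\ge1 .
\label{bound}
\end{equation}
This is the bound of Ref.~\cite{yrd}, and the argument holds with disorder. The value in (\ref{old}) violates it. Its $O(\tau)$ term corrects the exponent of a contribution whose amplitude is already $O(\tau)$, so it cannot be determined by a first order calculation.

\subsection{$\beta$-functions and fixed line}

Let $\Lambda_l=\Lambda_0e^{-l}$ be the RG scale. The temperature is not renormalized, and $T_c=4\pi$. With the normalization of Ref.~\cite{lrw} for the dimensionless coupling $g\propto\Delta_0$, the equilibrium flow is \cite{co,gs,ts,rlw}
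\begin{equation}
\partial_lg=2\tau g-2g^2+\dots,\qquad
\partial_l\ln\eta=2e^{\gamma_E}g+\dots,\qquad
\partial_l\epsilon=g^2+\dots
\label{flow}
\end{equation}
By the STS, the right hand sides are independent of $\epsilon$ at every order. We define $\epsilon_l$ so that the disconnected equilibrium structure factor is $4\pi\epsilon_l/q^2$ at $q=\Lambda_l$. At the fixed point $g^*=\tau+O(\tau^2)$ one then has $\partial_l\ln\eta=z-2$ and $\partial_l\epsilon=A/2$.

To a time $t$ we associate the scale $l=l(t)$ such that $\eta_l/\Lambda_l^2=t$. Let $t_0$ be a time at which $g$ has reached $g^*$. For $t>t_0$,
\begin{equation}
\Lambda_l^{-1}\propto t^{1/z},\qquad
\epsilon(t)\equiv\epsilon_{l(t)}=\epsilon_0+\frac A{2z}\ln\frac t{t_0}.
\label{epst}
\end{equation}
Without bare tilt, and for a bare coupling $g\lesssim\tau$, one has $\epsilon_0=O(\tau)$. From now on $t'>t_0$, and we write $l'=l(t')$ and $\epsilon'=\epsilon(t')$.

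\section{Non-equilibrium renormalization}
\label{sec:ren}

\subsection{Local operators}
\label{sec:ops}

The disorder averaged dynamical action \cite{msr}, with response field $\hat\phi$ and all times positive, is
\begin{align}
S={}&\int_{xt}\big[\hat\phi\,(\eta\partial_t-\nabla^2)\phi-\eta T\hat\phi^2\big]\nonumber\\
&-\frac12\int_{xt_1t_2}\big[\Delta_0\,\hat\phi_{t_1}\hat\phi_{t_2}\cos(\phi_{t_1}-\phi_{t_2})+4\pi\epsilon\,\nabla\hat\phi_{t_1}\!\cdot\nabla\hat\phi_{t_2}\big].
\end{align}
Disconnected averages use two thermal copies, which are summed over in each time integral.

Disorder vertices are not local in time. One time argument of a vertex can approach $t=0$ while the other remains at late times. Local operators are therefore products of time integrals, each with at least one $\hat\phi$, and of the boundary field $\hat\phi_0(x)=\eta\hat\phi(x,0)$. Three rules restrict them.

\emph{Symmetry.} By the STS, $\phi(x,t)$ enters only through its difference with the field at another time or with its initial value, and the dependence is $2\pi$ periodic. Rotations and the reflection $(\phi,\hat\phi)\to(-\phi,-\hat\phi)$ are symmetries. We say that an operator has charge $p$ if it is multiplied by $e^{ipc}$ when all late time fields are shifted by $c$ at fixed initial value.

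\emph{Potentiality.} At late times the eliminated modes are in equilibrium. A disorder line whose other end lies at an early time acts on them as a static, periodic perturbation of the Hamiltonian. The fluctuation dissipation theorem (FDT) then implies that, in each time integral, the zero frequency force derives from a local periodic potential. This is the rule that forbids a random force in the bulk. It excludes the factors $\int dt\,\hat\phi$ and $\int dt\,\hat\phi(\nabla\phi)^2$. Zero frequency operators thus correspond to static replica operators $\mathcal O$, with one replica for each time integral.

\emph{Causality.} Consider a group of time arguments that collapse to $t=0$. The latest of them carries a response field, which cannot be contracted inside the group. Unless the group includes an external field $\phi$, the resulting operator therefore contains $\hat\phi_0$.

We count dimensions at $T_c$, for $\epsilon=0$. A zero frequency operator has the dimension of $\mathcal O$. The factor $e^{i\sum_aK_a\phi_a}$ has dimension $\sum_aK_a^2$ and a gradient has dimension $1$. A time derivative, or a second response field at the same time, adds $2$. The field $\hat\phi_0$ has dimension $2$.

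\subsection{Scaling form}

A counterterm at $t=0$ would have to be even, contain $\hat\phi_0$, and have dimension at most $2$. But $\hat\phi_0$ is odd and already has dimension $2$, and the rules leave no odd factor of dimension zero. So there is no such counterterm, and the flow (\ref{flow}) renormalizes the non-equilibrium theory as well. Choosing the RG scale $l'$ gives, to all orders in $\tau$,
\begin{equation}
R(t,t')=\eta_{l'}^{-1}\,\mathcal F_R(u,\epsilon'),\qquad
C(t,t')=T\Lambda_{l'}^{-2}\,\mathcal F_C(u,\epsilon').
\label{scaling}
\end{equation}
At nonzero momentum there is the further argument $q/\Lambda_{l'}$. The functions $\mathcal F$ are power series in $\tau$ with finite coefficients at fixed $u>1$ and $\epsilon'$.

In equilibrium the tilt can be shifted away, and its growth does not affect the dynamics. Here the shift moves it into the initial state. So the growth (\ref{epst}) makes a flat state look rougher and rougher.

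\subsection{Scaling functions to one loop}

Let
\begin{equation}
K(s)=\Big(\frac{1+s}{2\sqrt s}\Big)^{1-\epsilon'},\qquad R_\infty(t')=\lim_{t\to\infty}R(t,t').
\end{equation}
In Appendix~\ref{app:one} we obtain, up to $O(\tau^2)$ at fixed $u$ and $\epsilon'$,
\begin{align}
\frac{R(t,t')}{R_\infty(t')}&=1+B\int_0^{1/u}ds\,\frac{K(s)}{(1-s)^2}\ln\frac1{us},\label{R1}\\
\frac1X&=2+2B+B\int_{1/u}^1ds\,\frac{K(s)}s-B\int_0^{1/u}ds\,\frac{K(s)}{1-s},\label{X1}\\
\frac1{\tilde X}&=2+2B-2B\int_0^{1/u}ds\,\frac{K(s)}{1-s^2}.\label{Xc1}
\end{align}
With $\epsilon'$ given by (\ref{epst}), these formulae resum all terms $\tau(\tau^2\ln t')^n$.

For $\epsilon'=0$ the three corrections are elementary. Equation (\ref{R1}) becomes $1+2B\artanh u^{-1/2}$, as in Ref.~\cite{sl03}. Equation (\ref{Xc1}) becomes $2+2B(1-\artanh u^{-1/2})$, as in Ref.~\cite{sl04}. Equation (\ref{X1}) becomes
\begin{equation}
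\frac1X=2+B\Big(\sqrt u+\ln\frac{\sqrt u-1}{\sqrt u+1}+2\Big).
\end{equation}
This is the result of Ref.~\cite{sl03}. The additive constant, which was not determined there, is universal and equal to $2$.

The dependence on $\epsilon'$ does not cancel. For example,
\begin{equation}
\frac{\partial(1/\tilde X)}{\partial\ln t'}\Big|_u
=e^{\gamma_E}\tau^3\int_0^{1/u}ds\,\frac{K(s)}{1-s^2}\ln\frac{1+s}{2\sqrt s}+O(\tau^4),
\end{equation}
and the integral is strictly positive. Simple aging is thus violated at order $\tau^3$, even for the connected functions. The limit $1/\tilde X_\infty=2+2B$ is independent of $\epsilon'$ at one loop \cite{sl04}, and is not affected at that order.

\section{Large time separation}
\label{sec:ste}

\subsection{Short time expansion}

For $t'\ll t$ the field $\partial_{t'}\phi(x,t')$ can be replaced by a sum of the local operators $O_i(x)$ of Section~\ref{sec:ops} \cite{jss}. Inserting $\int_xO_i$ amounts to differentiating with respect to a uniform dimensionless coupling $h_i$. Normalizing the couplings at the scale $l'$, we get
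\begin{equation}
\partial_{t'}C(t,t')=\frac T{\eta_{l'}}\sum_i\kappa_i(\epsilon')\,\frac{\partial m(t)}{\partial h_{i,l'}} .
\label{ste}
\end{equation}
The $\kappa_i$ are power series in $\tau$ without large logarithms. Only odd scalar operators contribute, and total derivatives drop out at $q=0$. Since an external $\phi$ is being expanded, the operators need not contain $\hat\phi_0$.

The dependence of the RG eigenvalues on $\epsilon$ is known exactly. In equilibrium, $\phi+\psi_0$ is independent of $\psi_0$. An operator of charge $p$ is a function of $\phi+\psi_0$ multiplied by $e^{-ip\psi_0(x)}$, up to gradients of $\psi_0$. The modes of $\psi_0$ in a shell $dl$ have variance $2\epsilon_l\,dl$, so averaging over them gives a factor $e^{-p^2\epsilon_ldl}$. Hence, to all orders,
\begin{equation}
y_i(g,\epsilon_l)=y_i(g,0)-p_i^2\,\epsilon_l .
\label{yeps}
\end{equation}

The operators in (\ref{ste}) fall into four classes.

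(a) The boundary field $\hat\phi_0$, which shifts the initial state. By (\ref{ward}) its contribution is exactly independent of $t$.

(b) The operator $O_1=\int dt\,\hat\phi\cos\phi$, which corresponds to $\mathcal O=\sum_a\sin\phi_a$. It has $|p|=1$ and dimension $1$. It is the uniform periodic potential of Eq.~(\ref{exact}).

(c) The operator $\mathcal O=\sum_{a\neq b}\sin(\phi_a+\phi_b)$. It has $|p|=2$ and $y=-4\epsilon_l+O(\tau)$. It needs two disorder lines between early and late times, so its coefficient is $O(\tau^2)$.

(d) All other operators, which have dimension at least $3$ and hence $y\le-1+O(\tau)$.

To see that the list is complete, consider the scalars of dimension less than $3$. The only odd charged ones are (b) and (c). The neutral static ones are $\cos(\phi_a-\phi_b)$ and $\nabla\phi_a\cdot\nabla\phi_b$, which are even, and $\nabla^2\phi_a$, which is a total derivative. The neutral dynamical ones are $\int dt\,\hat\phi\,\partial_t\phi$ and $\int dt\,\hat\phi^2$, which are even, and $\hat\phi_0$. The neutral operators in class (d) have dimension at least $4$.

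By causality, every operator in the expansion of $\hat\phi(x,t')$ contains $\hat\phi_0$. Classes (b) and (c) are then absent, and $R$ tends to a limit $R_\infty(t')=\eta_{l'}^{-1}[1+O(\tau)]$. They also cancel in $\tilde C$, because their coefficients are the same whether the early and late fields belong to one thermal copy or to two. This explains why only the full correlation is anomalous.

\subsection{Flow of the periodic potential}

The model perturbed by $O_1$ still has gradient dynamics, so $h_1$ is renormalized as in the statics. Appendix~\ref{app:y} gives
\begin{equation}
\partial_l\ln h_1=1+\tau-g+O(g^2,\tau g)-\epsilon_l .
\label{hflow}
\end{equation}
At the fixed point the terms of order $\tau$ cancel:
\begin{equation}
\partial_l\ln h_1=y_0-\epsilon_l,\qquad y_0=1+O(\tau^2).
\end{equation}
This is a useful check. The bare value $1+\tau$ would violate the bound (\ref{bound}) at $\epsilon=0$, and the one loop term brings it back exactly to the bound. Integrating with $l-l'=z^{-1}\ln u$,
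\begin{equation}
\frac{h_{1,l}}{h_{1,l'}}=u^{(y_0-\epsilon')/z}\exp\Big(-\frac A{4z^2}\ln^2u\Big).
\label{hsol}
\end{equation}

The operator $O_1$ also mixes into $\hat\phi_0$, since a transient force leaves a permanent shift. This mixing drops out of $\partial_tm$ by (\ref{ward}). Mixing into class (d) only adds terms that decay with the eigenvalues of that class. Choosing the RG scale $l=l(t)$, the contribution of $O_1$ is therefore
\begin{equation}
t\,\partial_tm(t)=\bar\kappa(\epsilon_l)\,h_{1,l},
\label{vel}
\end{equation}
with $\bar\kappa$ a power series in $\tau$.

It remains to fix the amplitudes. At leading order $\bar\kappa$ is proportional to the Gaussian average $\overline{\langle\cos\phi\rangle}$. Its dependence on the tilt is thus $e^{-c\epsilon_l}$, with a constant $c$ that depends on the RG scheme. Since $\epsilon_l-\epsilon'=\frac A2(l-l')$, we may replace $\bar\kappa(\epsilon_l)$ by $\bar\kappa(\epsilon')$ if we shift $y_0$ by $-cA/2=O(\tau^2)$. We absorb this shift in $y_0$.

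The product $\kappa_1\bar\kappa$ now follows from the first order result. At large $u$, Eq.~(\ref{X1}) gives $t\,\partial_t(1/X)\simeq B\,K(1/u)\simeq B\,2^{\epsilon'-1}u^{(1-\epsilon')/2}$. Hence $\kappa_1\bar\kappa=B\,2^{\epsilon'-1}+O(\tau^2)$. Combining (\ref{ste}), (\ref{hsol}) and (\ref{vel}), the contribution of $O_1$ is
\begin{equation}
\partial_t\partial_{t'}C=\frac{TB\,2^{\epsilon'-1}}{\eta_{l'}\,t}\;u^{(y_0-\epsilon')/z}\exp\Big(-\frac A{4z^2}\ln^2u\Big)\,[1+O(\tau)].
\label{master}
\end{equation}
The relative error is uniform as long as $\epsilon(t)$ remains bounded. This includes $\ln u\sim\tau^{-2}$.

The same operator also accounts for the anomalous term at nonzero momentum. For $\epsilon=0$ one has $\overline{\langle\cos\phi(t_1)\rangle}\propto t_1^{-1/2}$, so the response at wave vector $q$ to $O_1$ is proportional to $\int_0^tdt_1\,e^{-q^2(t-t_1)}t_1^{-1/2}$. This equals $q^{-1}\sqrt\pi\,e^{-v}\operatorname{erfi}\sqrt v$ with $v=q^2t$, which is the shape found in Ref.~\cite{sl03}.

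\subsection{Autocorrelation exponent}

Since $A>0$, the factor (\ref{hsol}) decays faster than any power of $t$. By (\ref{yeps}), so does the contribution of every charged operator. The neutral operators other than $\hat\phi_0$ have $y\le-2+O(\tau)$.

The amplitudes at scale $l$ cannot compensate for this decay. At each order they depend on $\epsilon_l$ through Gaussian averages. They therefore grow at most as $e^{O(\epsilon_l)}=e^{O(\tau^2)l}$.

Thus $\partial_t\partial_{t'}C$ is integrable at large $t$, and $C(t,t')$ has a finite limit. This limit is positive at leading order. We conclude that, to all orders in $\tau$,
\begin{equation}
\lambda_C=2=\lambda_R\qquad(T<T_c).
\end{equation}

If $\epsilon_0<1$, the limit is reached only after a long transient. The potential $h_1$ grows until the time $t_*$ defined by $\epsilon(t_*)=y_0$, that is
\begin{equation}
\ln\frac{t_*}{t_0}=\frac{2z\,(y_0-\epsilon_0)}A\simeq\frac{2(1-\epsilon_0)}{\tau^2}.
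\end{equation}
Before $t_*$, once the term (\ref{master}) dominates, one observes the drifting exponent
\begin{equation}
\lambda_C^{\rm eff}(t)\equiv2-z\,\frac{\partial\ln C}{\partial\ln t}=1+\epsilon(t)+O(\tau^2).
\label{leff}
\end{equation}
It obeys (\ref{bound}) to this order. The term $-B$ of Eq.~(\ref{old}) is absent even in this transient.

For $T>T_c$ the coupling $g$ flows to zero, $z=2$, and $\epsilon_l$ tends to a nonuniversal limit $\epsilon_\infty$. The eigenvalue of $O_1$ tends to $2-T/T_c-\epsilon_\infty$, so that
\begin{equation}
\lambda_C=\min\big(2,\;T/T_c+\epsilon_\infty\big)\qquad(T>T_c).
\end{equation}
Distinct exponents for correlation and response are therefore a property of the high temperature phase at weak disorder. The amplitude of the anomalous term is then proportional to $g_{l'}$, and decreases with the waiting time.

\section{Fluctuation dissipation ratio}
\label{sec:fdr}

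Define
\begin{equation}
w(t)=\frac{y_0-\epsilon(t)}{\sqrt A}=\frac{\sqrt A}{2z}\ln\frac{t_*}t,\qquad w=w(t),\quad w'=w(t').
\end{equation}
The $u$ dependent factor in (\ref{master}) is then $e^{w'^2-w^2}$.

We integrate (\ref{master}) over $t$, starting from a fixed large value of $u$. At that value, (\ref{X1}) gives $1/X=2+O(\tau)$. Throughout the range one has $\eta_{l'}R=1+O(\tau)$. The other classes of operators give only small corrections:
\begin{itemize}
\item Class (c) contributes $O(\tau^2)\int_0^\infty dk\,e^{[O(\tau)-4\epsilon']k-Ak^2}=O(\tau)$, where $k=l-l'$.
\item Class (d) has coefficients $O(\tau)$ and integrals that converge over $k=O(1)$, so it contributes $O(\tau)$.
\item The region $\epsilon(t)>2$ is exponentially small compared with the maximum of the integrand if $\epsilon'<1$. Otherwise it contributes $O(\tau)$.
\end{itemize}
Using $dt/t=-2z\,dw/\sqrt A$ and $zB\sqrt{\pi/A}=\sqrt{2\pi}\,e^{\gamma_E}[1+O(\tau)]$, we find
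\begin{equation}
\frac1{X(t,t')}=\Big\{2+\sqrt{2\pi}\,e^{\gamma_E}\,2^{\epsilon'-1}e^{w'^2}\big[\erf w'-\erf w\big]\Big\}[1+O(\tau)].
\label{Xfull}
\end{equation}
This holds for bounded $\epsilon'$, uniformly for $u$ bounded away from $1$. For $\epsilon'=0$, $u\gg1$ and $\tau\ln u\ll1$, it reduces to $2+B\sqrt u$. Letting $t\to\infty$ gives Eq.~(\ref{main}), which has three regimes.

\emph{Before $t_*$.} For fixed $\epsilon'<1$ one has $w'\gg1$. With $y_0=1+O(\tau^2)$ and the two loop value of $A$ in (\ref{inputs}),
\begin{equation}
\ln X_\infty(t')=-(1-\epsilon')^2\Big(\frac1{2\tau^2}+\frac1{2\tau}\Big)+O(1).
\label{ess}
\end{equation}
The limit is nonzero, but smaller than any power of $\tau$. This is why no fixed order calculation can find it.

\emph{Around $t_*$.} Let $\tau\to0$ at fixed $w'\simeq\tau\ln(t_*/t')/2\sqrt2$. Then $X_\infty$ tends to a universal function with no adjustable constant:
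\begin{equation}
X_\infty\to\Big[2+\sqrt{2\pi}\,e^{\gamma_E}e^{w'^2}\erfc(-w')\Big]^{-1}.
\label{cross}
\end{equation}
It rises from $0$ to $1/2$ as $t'$ increases. At $t'=t_*$ it equals $(2+\sqrt{2\pi}e^{\gamma_E})^{-1}\approx0.155$. It differs from the Gaussian value $1/2$ by a finite amount although the coupling is arbitrarily weak.

\emph{After $t_*$.} For fixed $\epsilon'>1$ the integral in (\ref{X1}) converges as $u\to\infty$, and
\begin{equation}
\frac1{X_\infty(t')}=2+2B+B\sqrt\pi\,\frac{\Gamma\big((\epsilon'-1)/2\big)}{\Gamma(\epsilon'/2)}+O(\tau^2).
\label{after}
\end{equation}
The pole $2B/(\epsilon'-1)$ of this expression matches the tail of (\ref{cross}) as $w'\to-\infty$.

\section{Very large waiting times}
\label{sec:late}

So far $\epsilon'$ was bounded. At fixed $\tau$ it eventually diverges, and a new time scale appears. For $\epsilon'\gg1$ one has $K(s)\simeq e^{-\epsilon'(1-s)^2/8}$. Equations (\ref{Xc1}) and (\ref{Rinf}) give
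\begin{equation}
\frac1{\tilde X}\simeq2+2B-\frac B2\,E_1\Big(\frac{\epsilon'(u-1)^2}8\Big),\qquad
R_\infty\propto t'^{-B}\Big(1+\frac B2\ln\epsilon'\Big),
\label{large}
\end{equation}
where $E_1$ is the exponential integral. The zero mode thus leaves its stationary regime at $t-t'\sim t'/\sqrt{\epsilon'}\propto t'/\sqrt{\ln t'}$. The reason is that the rough profile $\psi_0$ relaxes with a local velocity of order $\sqrt\epsilon/t$. It crosses one period of the potential in a time $t/\sqrt\epsilon\ll t$.

The rest of this section is a matching argument, not a systematic expansion. We assume that each region is in the steady driven state that corresponds to its local force $f=\nabla^2\phi$. In that state the velocity is proportional to $f|f|^{z/2-1}$ \cite{ts}. The coarse grained field then obeys
\begin{equation}
\partial_t\phi\propto|\nabla^2\phi|^{z/2-1}\,\nabla^2\phi ,
\end{equation}
with a scale invariant initial condition of amplitude $\sqrt\epsilon$. Homogeneity of this equation fixes the growing length $L(t)$ through $\sqrt\epsilon/t\sim(\sqrt\epsilon/L^2)^{z/2}$. Hence
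\begin{equation}
L(t)\sim t^{1/z}(\ln t)^{(z-2)/4z},\qquad R\sim L^2/t,\qquad C\sim\epsilon L^2 .
\end{equation}
At first order in $\tau$, the result for $R$ agrees with (\ref{large}).

These estimates give $1/X_\infty\propto\epsilon'$. The coefficient first appears at order $\tau^2$. For $\epsilon'\gg1$ and $\tau\ln\epsilon'\ll1$, Appendix~\ref{app:late} gives
\begin{equation}
\frac1{X_\infty(t')}\simeq2+b\,B^2\epsilon',\qquad b\approx0.037 .
\label{ultimate}
\end{equation}
According to this argument, the plateau $X_\infty\simeq1/2$ lasts until $\ln t'\sim\tau^{-4}$. After that $X_\infty$ decreases as $1/\ln t'$.

\section{Conclusion}

The line of fixed points of the CO model is not a line of fixed points for its aging dynamics. The random tilt keeps growing. In equilibrium it decouples, but after a quench it acts as a running initial roughness. This produces a logarithmic violation of scaling. It also makes irrelevant the operator responsible for the slow decay of the full correlation.

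As a result the autocorrelation exponent is $2$ in the glass phase, not $1-e^{\gamma_E}\tau$. The first order scaling functions of Refs.~\cite{sl03,sl04} remain valid for $\tau\ln u\ll1$, provided their initial roughness is replaced by $\epsilon(t')$. The FDR at arbitrarily large time separation is given by Eq.~(\ref{Xfull}).

Close to $T_c$ the time $t_*$ is extremely long. The most accessible prediction is then Eq.~(\ref{leff}), which relates the effective autocorrelation exponent to the separately measurable static quantity $\epsilon_l$. Two problems remain open. The $O(\tau)$ correction to Eq.~(\ref{Xfull}) requires two loop amplitudes, and the regime of Section~\ref{sec:late} deserves a systematic treatment.

\appendix

\section{Detailed calculations for the scaling functions}
\label{app:one}

At first order we may set $T=T_c=4\pi$, and we write $\epsilon$ for $\epsilon'$. The free field has thermal covariance $Tq^{-2}(e^{-q^2|t-t'|}-e^{-q^2(t+t')})$. Its tilt covariance is $4\pi\epsilon q^{-2}(1-e^{-q^2t})(1-e^{-q^2t'})$, which vanishes at $q=0$. At coinciding points, with $a$ a microscopic time,
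\begin{equation}
\langle\phi_t\phi_{t'}\rangle_c=\ln\frac{t+t'}{|t-t'|},\qquad
\langle\phi_t^2\rangle_c=\ln\frac{2t}a,\qquad
\overline{(\langle\phi_t\rangle-\langle\phi_{t'}\rangle)^2}=\epsilon\ln\frac{(t+t')^2}{4tt'} .
\end{equation}
The local response is $1/[4\pi(t-t')]$.

The noise kernel is $D=\Delta_0\overline{\langle\cos(\phi_t-\phi_{t'})\rangle}$. Its disconnected part $D_{\rm dis}$ is the same average for two thermal copies. The memory kernel $M$ is $D$ times the local response. Gaussian averaging gives, in agreement with Ref.~\cite{sl04},
\begin{equation}
D=TB\,\frac{K(t'/t)}{|t-t'|},\qquad
D_{\rm dis}=TB\,\frac{K(t'/t)}{t+t'},\qquad
M=B\,\frac{K(t'/t)}{(t-t')^2}.
\end{equation}
Here $K(s)=K(1/s)$. We have set $\Delta_0a=TB$. This follows from the equilibrium correction to the friction, $\int dt\,D/T=(\Delta_0a/T)\ln t$, whose coefficient must be $1-2/z$.

The zero mode obeys, for $t>t'$ and to first order,
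\begin{align}
\partial_tR(t,t')&=-\int_0^tdt_1\,M(t,t_1)\,[R(t,t')-R(t_1,t')]\simeq-\int_0^{t'}dt_1\,M(t,t_1),\label{Req}\\
C(t,t')&=2T\int_0^{t'}dt_1\,R(t,t_1)R(t',t_1)+\int_0^tdt_1\int_0^{t'}dt_2\,D(t_1,t_2),\label{Ceq}
\end{align}
with $R=1$ at equal times. Integrate (\ref{Req}) from $t$ to $\infty$, using the ratio $s$ of the two arguments of $M$ as a variable. This gives (\ref{R1}). Integrating from $t'$ instead gives
\begin{equation}
R_\infty(t')=1-B\ln\frac{t'}a-B\int_0^1ds\,\frac{K(s)-1}{(1-s)^2}\ln\frac1s+\text{const}\times B .
\label{Rinf}
\end{equation}
For $\epsilon\gg1$ the last integral behaves as $-\frac12\ln\epsilon$.

Differentiating (\ref{Ceq}) with respect to $t'$ and using (\ref{Req}),
\begin{equation}
\frac1X=2-2\int_0^{t'}dt_1\,(t'-t_1)M(t',t_1)+\frac1T\int_0^tdt_1\,D(t_1,t').
\end{equation}
Consider first the region $\theta=|t_1-t'|<\delta$, with $a\ll\delta\ll t'$. There the kernels take their equilibrium form, and $TM=-dD/d\theta$ for any cutoff. This region contributes
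\begin{equation}
\frac2T\int_0^\delta d\theta\,\Big(D+\theta\frac{dD}{d\theta}\Big)=\frac{2\,\delta\,D(\delta)}T=2B .
\end{equation}
In the remaining region put $t_1=st'$ for $t_1<t'$, and $t_1=t'/s$ for $t_1>t'$. The contribution is
\begin{equation}
-B\int_0^{1-\delta/t'}ds\,\frac{K(s)}{1-s}+B\int_{1/u}^{1-\delta/t'}ds\,\frac{K(s)}{s(1-s)} .
\end{equation}
The divergences at $s=1$ cancel, and the sum gives (\ref{X1}). Finally,
\begin{equation}
\frac1T\int_0^tdt_1\,D_{\rm dis}(t_1,t')=B\int_{1/u}^1ds\,\frac{K(s)}s+B\int_0^{1/u}ds\,\frac{K(s)}{1+s}.
\end{equation}
Subtracting this from (\ref{X1}) gives (\ref{Xc1}).

\section{Detailed calculations for the periodic potential}
\label{app:y}

With $n$ replicas, the static weight contains the exponential of
\begin{equation}
\frac g{2\pi}\sum_{a\neq b}\int_xe^{i(\phi_a-\phi_b)}+\sum_a\int_x\big(h_ae^{i\phi_a}+\text{c.c.}\big).
\end{equation}
Lengths are in units of the cutoff, and the exponentials have unit normalized two point functions. The operator $e^{i\phi_a}$ has dimension $1-\tau+\epsilon$. For a weight $\exp\sum_k\nu_k\int_xO_k$ with operator product coefficients $c_{ijk}$, the one loop flow is $\partial_l\nu_k=y_k\nu_k+\pi\sum_{ij}c_{ijk}\nu_i\nu_j$ \cite{cardybook}.

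Two fusions contribute, both with coefficient $1$ and both singular as $|x|^{-2}$ at $T_c$:
\begin{equation}
e^{i(\phi_a-\phi_c)}\times e^{i(\phi_c-\phi_b)}\to e^{i(\phi_a-\phi_b)},\qquad
e^{i(\phi_a-\phi_b)}\times e^{i\phi_b}\to e^{i\phi_a}.
\end{equation}
In the first, $c$ takes $n-2$ values. In the second, $b\ne a$. Each occurs in two orders, so
\begin{equation}
\partial_lg=2\tau g+(n-2)g^2,\qquad
\partial_lh_a=(1+\tau-\epsilon)h_a+g\sum_{b\neq a}h_b .
\end{equation}
At $n=0$ the first equation is that of (\ref{flow}). The operator $O_1$ has all $h_a$ equal. Its eigenvalue is $1+\tau+(n-1)g-\epsilon$, which gives (\ref{hflow}) at $n=0$.

We can check the mixing term against an independent calculation. The traceless combinations of the $h_a$ have eigenvalue $1+\tau-g-\epsilon$. Let $G_s$ and $G_\perp$ be the two point functions of the symmetric and traceless operators, so that $G_s/G_\perp=r^{2ng}$. Then
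\begin{equation}
\overline{\langle e^{i\phi(r)-i\phi(0)}\rangle}=\lim_{n\to0}\Big[\frac{G_s}n+\Big(1-\frac1n\Big)G_\perp\Big]=G_\perp\,(1+2g\ln r).
\label{logs}
\end{equation}
This is the mechanism for logarithms described in Ref.~\cite{cardylog}. Using $\epsilon_l=\epsilon_0+g^2l$, one has
\begin{equation}
\ln G_\perp=-2(1-\tau+g+\epsilon_0)\ln r-g^2\ln^2r .
\end{equation}
In the logarithm of (\ref{logs}), the term $g\ln r$ cancels and the second order term is $-3g^2\ln^2r$. This agrees with the direct evaluation of the second order integral in Ref.~\cite{lrw}, Eq.~(47).

That reference reads this term as a log-normal amplitude $6\tau^2$ in place of $2\tau^2$. Equation (\ref{logs}) shows that the excess comes from expanding $\ln(1+2g\ln r)$. It does not concern the symmetric operator, which is multiplicatively renormalized. The amplitude in (\ref{hsol}) is therefore $A$.

\section{Detailed calculations at large $\epsilon$}
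\label{app:late}

Fix $\psi_0$, and let $\psi=e^{t\nabla^2}\psi_0$ and $v=\partial_t\psi$. Let $K_0$ denote $K$ at $\epsilon=0$. The first order pinning force, averaged over $\xi$ and $\zeta$, is
\begin{equation}
\bar F(x,t)=-B\int_0^tdt_1\,\frac{K_0(t_1/t)}{(t-t_1)^2}\,\sin[\psi(x,t)-\psi(x,t_1)].
\end{equation}
For $\epsilon\gg1$ it reduces to $\bar F\simeq Bv\,[\ln(a|v|)+\text{const}]$.

The fluctuations of $\bar F$ with $\psi_0$ contribute $\int_x\overline{\bar F(x,t)\bar F(0,t')}$ to $\partial_t\partial_{t'}C$. The other second order terms come from the fluctuations at fixed $\psi_0$. We have not computed them. Under the assumption of Section~\ref{sec:late} they are at most of order $B^2|v|$ by dimensional analysis, which is smaller by a factor $\epsilon^{-1/2}$.

The velocity is Gaussian with variance $\epsilon/4t^2$. Put $t/t'=e^{2y}$ and $\sigma=x^2/4(t+t')$. The correlation coefficient of $v(x,t)$ and $v(0,t')$ is then
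\begin{equation}
\rho=\frac{(1-\sigma)\,e^{-\sigma}}{\cosh^2y}.
\end{equation}
For unit Gaussian variables, the covariance of $\ln|v|$ and $\ln|v'|$ is $\frac12\arcsin^2\rho$. By Price's theorem \cite{price}, the covariance of $v\ln|v|$ and $v'\ln|v'|$ is a term linear in $\rho$ plus
\begin{equation}
P(\rho)=\frac12\int_0^\rho dr\,\arcsin^2r=\frac{\rho^3}6+\frac{\rho^5}{30}+\frac{4\rho^7}{315}+\dots
\end{equation}
Terms linear in $\rho$ vanish after integration over $x$. Using $d^2x=4\pi(t+t')\,d\sigma$, we obtain
\begin{equation}
\partial_t\partial_{t'}C\simeq TB^2\epsilon\,\frac{t+t'}{4tt'}\int_0^\infty d\sigma\,P(\rho).
\end{equation}
Integrating over all $t>0$ gives (\ref{ultimate}), with
\begin{equation}
b=\int_{-\infty}^\infty dy\,\cosh^2y\int_0^\infty d\sigma\,P(\rho)=\frac8{243}+0.0029+0.0006+\dots\approx0.037 .
\end{equation}
The $k$th term of this series decreases as $k^{-4}$.

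\end{document}
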